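\documentclass[prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\zeta}}

\begin{document}

\title{Logarithmic Correlations of Flux Tubes at the Integer Quantum Hall Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integer quantum Hall transition is expected to have logarithmic correlations, but existing predictions rest on the replica trick or on a conjectured field theory. We study this question directly in the Chalker--Coddington network. We first prove that a ratio of Green's functions proposed by Vasseur, conjectured to grow as $\ln r$ or $\ln^2 r$, tends to $1$ in every finite closed network when the level broadening is removed. We then construct an infrared-finite replacement: the change in the logarithm of the spectral determinant when two half flux quanta are inserted at distance $r$. We bound its variance from above and below in terms of the transmission eigenvalues of rings. If, at the self-dual point, the mean conductance of large rings of some fixed aspect ratio stays below $e^2/h$, then the variance lies between two positive multiples of $\ln r$ and the observable is asymptotically Gaussian. This conductance bound, which we do not prove, is the only assumption. No replicas, scale invariance or conformal invariance are used.
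\end{abstract}

\maketitle

\section{Introduction}

Disorder localizes non-interacting electrons in a strong magnetic field except at the transitions between Hall plateaux. The Chalker--Coddington network~\cite{CC} reproduces these transitions, and much is known about it numerically~\cite{KOK}. Its critical theory is still debated~\cite{Z19,PG,MSZ}. Any conformal description must have central charge zero, and is therefore expected to contain operators whose correlations involve logarithms of the distance~\cite{Gurarie,Cardy99}.

Vasseur~\cite{Vasseur} asked which disorder-averaged observables display these logarithms. Extending Cardy's replica argument~\cite{Cardy99}, he proposed combinations of Green's functions for the spin and the integer quantum Hall transitions. In the integer case he conjectured that a certain ratio grows as $\ln^\alpha r$ with $\alpha=1$ or $2$. As he stressed, a symmetry argument of this kind cannot exclude that the amplitude of the logarithm is zero.

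Later progress has taken two directions. Camia and Feng proved the existence of logarithmic correlations in critical percolation by summing comparable contributions over scales~\cite{CF1,CF2}. Percolation describes some averages at the spin quantum Hall transition~\cite{GLR}, but no such mapping is known in the integer case. There, the logarithm of the wave intensity has been described by a Gaussian free field~\cite{BWZ}, recently with a finite-volume correction~\cite{MSZ}. That description presupposes a conformal field theory. We know of no derivation of a logarithmic correlation from the integer quantum Hall network itself.

Here we give such a derivation, assuming only a bound on the critical conductance. Our observable is the response of the spectral determinant to flux tubes. Its variance is a sum of positive weights attached to loops. These weights are the closed-loop version of the ``pictures'' that Bettelheim, Gruzberg and Ludwig used for conductances~\cite{BGL} (see also Ref.~\cite{IFC}). Counting loops around two points also goes back to Cardy's work on the spin case~\cite{Cardy00}. What is new is the control of the total weight at each scale. Self-duality forces it to be positive, which settles the question of a vanishing amplitude. The conductance bounds it from above, which excludes $\ln^2 r$.

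Section~\ref{sec:warm} defines the model and shows that the ratio of Ref.~\cite{Vasseur} is not logarithmic in a finite closed network. Section~\ref{sec:flux} introduces the new observable and states the main theorem, which is proved in Sec.~\ref{sec:proof}. Section~\ref{sec:disc} discusses its meaning and its limits. The main results are Eq.~\eqref{eq:nogo} and Eqs.~\eqref{eq:upper}--\eqref{eq:cov}.

\section{Warm-up: Green's functions in closed networks}
\label{sec:warm}

\subsection{Network model}

The nodes are the points of $\mathbb Z^2$, and a node is even or odd according to the sum of its coordinates. Horizontal links point to their even endpoint and vertical links to their odd endpoint. Each node carries a fixed $2\times2$ unitary matrix $s$, whose entries have modulus $\cos\theta$ for left turns and $\sin\theta$ for right turns, with $0<\theta<\pi/2$. The self-dual point, where the transition is expected, is $\theta=\pi/4$. The evolution operator is
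\begin{equation}
U(\ell',\ell)=z_{\ell'}\,s(\ell',\ell)
\end{equation}
when the link $\ell$ ends where $\ell'$ begins, and zero otherwise. The phases $z_\ell$ are independent and uniform on the unit circle.

A bar denotes the disorder average, a star complex conjugation, and $\|f\|_p=(\overline{|f|^p})^{1/p}$. Distances are measured in the maximum norm. We will often multiply a set of phases by a common unimodular number $\zeta$, which does not change their law. The uniform average over $\zeta$ is written $\av{\cdot}$.

\subsection{The conjectured ratio}

Consider the network on a torus with even side lengths, and let $G^\pm=(1-e^{\mp\eta}U)^{-1}$ and $G=G^+$. Since $G^-=1-G^\dagger$, the quantities of Ref.~\cite{Vasseur} are, for four distinct links,
\begin{align}
\Omega&=\overline{|G(i,i')|^2\,|G(j,j')|^2},\nonumber\\
\Gamma&=\overline{|G(j,i)|^2\,|G(i',j')|^2},
\end{align}
and $\Omega_\infty=\big(\overline{|G(i,i')|^2}\big)^2$. The conjecture is that $(\Omega-\Omega_\infty)/\Gamma\sim\ln^\alpha r$ at $\eta=0^+$, when the pairs $(i,i')$ and $(j,j')$ are a distance $r$ apart.

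\begin{proposition}
On every such torus, for every $\theta$ and all positions of the four links,
\begin{equation}
\lim_{\eta\to0}\frac{\Omega-\Omega_\infty}{\Gamma}=1 .
\label{eq:nogo}
\end{equation}
\end{proposition}

\begin{proof}
We first show that almost surely no eigenvector vanishes on any link. Fix links $a\ne b$, and suppose $U\psi=\lambda\psi$ with $\psi_a\neq0$ and $\psi_b=0$. Let $\hat U$ be the restriction of $U$ to the other links. Then either $\lambda$ is an eigenvalue of $\hat U$, or
\[
U_{ba}+U_{b\,\cdot}(\lambda-\hat U)^{-1}U_{\cdot\,a}=0 .
\]
The left side is a rational function of $\lambda$. Its leading coefficient at infinity is the sum over shortest paths from $a$ to $b$. Distinct shortest paths give distinct monomials in the phases, so this coefficient is almost surely non-zero. Hence $\lambda$ belongs to a finite set that does not depend on $z_a$.

Now let $U'$ be obtained by replacing $z_a$ with $\kappa z_a$, where $|\kappa|=1$ and $\kappa\neq1$, and suppose $U'\psi'=\lambda\psi'$. The identity $\langle U'\psi',U'\psi\rangle=\langle\psi',\psi\rangle$ gives $(\kappa-1)\psi_a'^*\psi_a=0$. So for each $\lambda$ in the finite set, at most one value of $z_a$ admits an eigenvector that is non-zero at $a$. This proves the claim. It also shows that the spectrum is almost surely simple.

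Multiply all phases by $\zeta$. Each eigenvalue gives a resonance of width $\eta$, and $\int(\eta^2+\epsilon^2)^{-2}d\epsilon/2\pi=1/4\eta^3$. Therefore
\[
4\eta^3\av{|G(a,b)|^2|G(c,d)|^2}\to\sum_\psi|\psi_a\psi_b\psi_c\psi_d|^2 ,
\]
with the sum over normalized eigenvectors. We also have $\|G\|\le(1-e^{-\eta})^{-1}$ and $\av{|G(a,b)|^2}\le(1-e^{-2\eta})^{-1}$. These bounds justify dominated convergence and give $\Omega_\infty=O(\eta^{-2})$. The limit is symmetric in the four links, so $4\eta^3\Omega$ and $4\eta^3\Gamma$ tend to the same positive number.
\end{proof}

Both averages are thus dominated by single resonances. The proposition does not cover the limit in which the size goes to infinity before $\eta\to0$. It does suggest looking for an observable that stays finite without a regulator.

\section{Flux tubes and the loop measure}
\label{sec:flux}

\subsection{Loop expansion}

Let $E$ be a finite set of links of the plane, and let $U_E$ be the restriction of $U$ to $E$. Amplitude that leaves $E$ is absorbed.

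All eigenvalues of $U_E$ lie strictly inside the unit disc, even if we allow $|z_\ell|\le1$. Indeed, an eigenvector with a unimodular eigenvalue would lose no amplitude at any node. Take the highest of the rightmost nodes touched by its support. The upper and right links of this node carry no amplitude, and one of them is incoming and the other outgoing. If the remaining input were non-zero, both outputs would be non-zero. So all four links carry no amplitude, a contradiction.

We write $\ln\det(1-W)$ for $\Tr\ln(1-W)$ with the principal branch. The function
\begin{equation}
F_E=\ln\det(1-U_E)=\sum_{n\subset E}c(n)\,z^n,\quad z^n=\prod_\ell z_\ell^{n_\ell},
\label{eq:F}
\end{equation}
is analytic near the closed polydisc $|z_\ell|\le1$ and vanishes at $z=0$. Identities between determinants therefore carry over to their logarithms.

Expanding $F_E=-\sum_k\Tr U_E^k/k$ shows that each $n$ lists the number of visits of a closed walk to each link. We call $n$ a \emph{loop}. The coefficient $c(n)$ sums over the walks with these visit numbers, so it does not depend on $E$. The monomials $z^n$ are orthonormal, and we define the positive measure
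\begin{equation}
\mu(n)=|c(n)|^2 .
\end{equation}
For a set $\mathcal L$ of loops, $F[\mathcal L]=\sum_{n\in\mathcal L}c(n)z^n$ has mean zero and $\|F[\mathcal L]\|_2^2=\mu(\mathcal L)$.

Two facts will be used repeatedly. First, averaging over $z_\ell$ deletes the loops that use $\ell$, and does not increase any $L^p$ norm. Second, the loops that use $\ell$ contribute
\begin{equation}
F_E-F_{E\setminus\ell}=\ln(1-z_\ell\,\omega),
\label{eq:link}
\end{equation}
where $|\omega|<1$ and $\omega$ does not depend on $z_\ell$. The $L^p$ norm of~\eqref{eq:link} is bounded by a constant depending only on $p$.

\subsection{Observables}

Let $x$ and $y$ be plaquettes at distance $r$, and let $\gamma$ be the set of links crossed by a shortest dual path between them. Changing the sign of $z_\ell$ on $\gamma$ inserts half a flux quantum at $x$ and at $y$. Call the result $F_E^\gamma$, and set $G_E=(1-U_E)^{-1}$. Our observable is
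\begin{equation}
\Psi_E(x,y)=F_E-F_E^\gamma=-\Tr\ln\big[(2G_E-1)|_\gamma\big].
\label{eq:Psi}
\end{equation}
To obtain the second form, let $\Pi$ project on $\gamma$. The ratio of the two determinants is $\det[1+2\Pi(G_E-1)]$. The matrix $2G_E-1$ has a non-negative Hermitian part, so the principal branch applies. As in the Friedel sum rule, $\operatorname{Im}\Psi/\pi$ measures the charge displaced by the flux.

Let $w_x(n)$ be the winding number of $n$ around $x$, and call $n$ \emph{odd} if $w_x+w_y$ is odd. The flux changes the sign of $z^n$ exactly for odd loops. Every odd loop uses a link of $\gamma$, so~\eqref{eq:link} gives $\mu(\mathrm{odd})<\infty$. Hence $\Psi_E$ converges in $L^2$, as $E$ grows to the whole plane, to
\begin{equation}
\Psi=2F[\mathrm{odd}],\qquad V(x,y)\equiv\overline{|\Psi|^2}=4\mu(\mathrm{odd}).
\label{eq:V}
\end{equation}
It does not depend on the choice of $\gamma$. A broadening $\eta$ multiplies $c(n)$ by $e^{-\eta\sum_\ell n_\ell}$, so the infinite closed network gives the same limit as $\eta\to0$. Since $\overline{\Psi^2}=0$, the real and imaginary parts are uncorrelated and each has variance $V/2$.

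We also define a single-tube field $\Phi_L(x)$. Here $E$ is the box of radius $L$ around the origin, and the dual path runs from $x$ to the boundary. The same reasoning gives
\begin{equation}
\overline{\Phi_L(x)\Phi_L(y)^*}=4\mu\{n\subset E:\ w_x,\,w_y\text{ both odd}\}.
\label{eq:Phi}
\end{equation}

\subsection{Rings and the main result}

For a node $o$ and integers $1\le a<b$, the ring $A_o(a,b)$ is the set of nodes $v$ with $a<|v-o|\le b$. Its \emph{hole} is the box $|v-o|\le a$, and its \emph{leads} are the links with exactly one end in the ring. Its scattering matrix $S$ is unitary. We include in $S$ the phases of the outgoing leads but not those of the incoming ones.

Each boundary has equally many incoming and outgoing leads, so both reflection blocks of $S$ are square. Let $t$ be the block transmitting outwards, and let $T_1\ge T_2\ge\dots$ be the eigenvalues of $t^\dagger t$. We set
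\begin{equation}
g=\sum_jT_j,\qquad P=\overline{\prod_j(1-T_j)}\ \ge\ 1-\overline g .
\label{eq:gP}
\end{equation}
Here $g$ is the Landauer conductance in units of $e^2/h$. By unitarity, $P=\overline{|\det\rho|^2}$ for either reflection block $\rho$. For a fixed integer $K\geq2$, define
\begin{equation}
g_*=\limsup_{R\to\infty}\ \sup_o\ \overline{g\big(A_o(R,KR)\big)} .
\end{equation}

\begin{theorem}
{\rm (a)} For any $\theta$, if $g_*<\infty$, then for all $p\ge2$ and $r\ge2$,
\begin{equation}
\overline{|\Psi|^p}\le C_p\,(\ln r)^{p/2}.
\label{eq:upper}
\end{equation}
Suppose now that $\theta=\pi/4$ and that $g_*<1$ for some $K$.

{\rm (b)} The variance satisfies
\begin{equation}
\liminf_{r\to\infty}\frac{V}{\ln r}\ \ge\ \frac{(1-g_*)^2}{\ln K}.
\label{eq:lower}
\end{equation}

{\rm (c)} As $r\to\infty$, $\Psi/\sqrt V$ converges in law to a standard complex Gaussian, and for every integer $k\ge1$,
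\begin{equation}
\overline{|\Psi|^{2k}}=\big(k!+o(1)\big)V^k\asymp(\ln r)^k .
\label{eq:gauss}
\end{equation}

{\rm (d)} There are $c,C>0$ such that, for $x\neq y$ in the box of radius $L/2$,
\begin{equation}
c\ln\frac Lr-C\le\overline{\Phi_L(x)\Phi_L(y)^*}\le C\ln\frac Lr+C .
\label{eq:cov}
\end{equation}
\end{theorem}

Here $\asymp$ means that the ratio stays between two positive constants.

The condition $g_*<1$ says that the self-dual point is not a metal. Published simulations find a mean critical conductance of about $0.57$ for cylinders whose length equals their circumference~\cite{KOK,WJL}. Such a cylinder is conformally equivalent to a ring with $K\approx e^{2\pi}$. This is evidence for the condition, not a proof of it.

\section{Logarithmic correlations at the plateau transition}
\label{sec:proof}

\subsection{Lower bound from self-duality}

The flux dependence of $\det\rho$ is known to encode the topological index of a ring~\cite{Fulga}. The next lemma turns it into a lower bound on $\mu$. It needs no assumption on the conductance.

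\begin{lemma}
\label{lem:dual}
Let $\theta=\pi/4$, $A_1=A_o(a,b)$ and $A_2=A_o(b,b')$. Let $\mathcal L$ be the set of loops in $A_1\cup A_2$ that visit both rings and wind an odd number of times around the hole of $A_1$. Then
\begin{equation}
4\mu(\mathcal L)\ge P(A_1)P(A_2).
\label{eq:dual}
\end{equation}
\end{lemma}

\begin{proof}
Use coordinates centered at $o$. Insert the flux by changing the sign of the links from $(0,h)$ to $(1,h)$, $h\ge1$, and mark the resulting quantities with a superscript $\pi$. None of these links is a lead.

Let $\rho_1$ be the outer reflection block of $A_1$ and $\rho_2$ the inner reflection block of $A_2$. They depend on disjoint sets of phases. Put $W=\rho_1\rho_2$. The Schur complement formula gives
\[
F_{A_1\cup A_2}-F_{A_1}-F_{A_2}=\ln\det(1-W),
\]
where each subscript stands for the links internal to that set of nodes. The left side collects the loops that visit both rings. Multiplying the phases of the links from $A_1$ to $A_2$ by $\zeta$ replaces $W$ by $\zeta W$. With $X(\zeta)=\ln\det(1-\zeta W)$, we thus have
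\begin{equation}
4\mu(\mathcal L)=\overline{\av{|X-X^\pi|^2}} .
\label{eq:muX}
\end{equation}

The eigenvalues $\lambda_1,\dots,\lambda_N$ of $W$ lie inside the unit disc. Consider the Blaschke product
\[
B(\zeta)=\prod_{j=1}^N\frac{\zeta-\lambda_j^*}{1-\lambda_j\zeta}.
\]
It equals $\zeta^Ne^{-2i\operatorname{Im}X}$ on the unit circle, and $B(0)=(-1)^N\det W^*$. The mean value property gives
\begin{align}
|\det W-\det W^\pi|^2&\le\av{|B-B^\pi|^2}\nonumber\\
&\le4\av{[\operatorname{Im}(X-X^\pi)]^2}\nonumber\\
&=2\av{|X-X^\pi|^2}.
\label{eq:blaschke}
\end{align}
The last step holds because $X-X^\pi$ is analytic and vanishes at $\zeta=0$.

We claim that
\begin{equation}
\overline{\det\rho_1^\pi\,(\det\rho_1)^*}=0 .
\label{eq:orth}
\end{equation}
The mirror $(v_1,v_2)\mapsto(-v_1,v_2)$ preserves $A_1$ and the direction of every link, and it exchanges left and right turns. At $\theta=\pi/4$ all entries of the node matrices have the same modulus. The mirrored matrices therefore differ from the original ones only by phases on the incoming and outgoing links. These are absorbed in the $z_\ell$, except on incoming leads. There they multiply both determinants by the same unimodular constant, as does the relabeling of the leads. Hence the average in~\eqref{eq:orth} is unchanged if the flux is inserted instead on the links from $(-1,h)$ to $(0,h)$.

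On the other hand, consider the column of nodes $(0,h)$, $a<h\le b$. The links leaving or entering it are those of the two strings, one inner lead, and one outer lead $\ell_0$. A path contributing to $\rho_1$ starts and ends outside this column and uses no inner lead. Its parities of crossing the two strings therefore differ exactly when it uses $\ell_0$. So moving the string changes the sign of one row or one column of $\rho_1^\pi$, and hence the sign of its determinant. The average in~\eqref{eq:orth} equals its own negative, which proves the claim.

By independence and~\eqref{eq:orth},
\[
\overline{|\det W-\det W^\pi|^2}=2P(A_1)P(A_2).
\]
Together with~\eqref{eq:muX} and~\eqref{eq:blaschke}, this proves~\eqref{eq:dual}.
\end{proof}

\emph{Proof of (b).} Take $o$ to be the lower left corner of $x$ or of $y$. Apply Lemma~\ref{lem:dual} with radii $K^{2i}$, $K^{2i+1}$, $K^{2i+2}$, for all $i\ge0$ with $K^{2i+2}<r/2$. The resulting sets of loops are disjoint and consist of odd loops. This gives the unconditional bound
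\begin{equation}
V\ge\sum_{\text{pairs}}P(A_1)P(A_2).
\label{eq:uncond}
\end{equation}
There are $\ln r/\ln K+O(1)$ pairs in total, and~\eqref{eq:gP} yields~\eqref{eq:lower}. \qed

\subsection{Upper bound from the conductance}

\subsubsection{Loops crossing a ring}

The following estimate also needs no assumption. It is an analog, for contractions, of the $L^p$ bounds on the spectral shift function of Refs.~\cite{CHN,HS}.

\begin{lemma}
\label{lem:cross}
Let $A$ be a ring and $E$ a finite set of links. Let $Y$ be the part of $F_E$ coming from loops that visit both the hole and the exterior of $A$. For $p\ge2$,
\begin{equation}
\|Y\|_p\le4p\sum_j\Big(\overline{T_j^{1/2}}\Big)^{1/p}.
\label{eq:cross}
\end{equation}
\end{lemma}

\begin{proof}
Deleting links does not increase the norm, so we may take $E$ to be a large box containing $A$ and its leads. Let $\mathcal R$ be the block-diagonal contraction that returns outgoing amplitude to $A$ through the hole or the exterior. Let $S_0$ be $S$ with both transmission blocks set to zero.

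The loops that use some lead sum to $\ln\det(1-\mathcal RS)$. Those that use only inner leads or only outer leads sum to $\ln\det(1-\mathcal RS_0)$. After multiplying the phases of the incoming leads by $\zeta$, we obtain
\[
Y(\zeta)=\ln\det(1-\zeta\mathcal RS)-\ln\det(1-\zeta\mathcal RS_0).
\]

By the polar (cosine--sine) decomposition, $S$ is a direct sum of an identity and of $2\times2$ rotations by angles $\vartheta_j$, up to block-diagonal unitaries on both sides. Here $\sin^2\vartheta_j=T_j$. The matrix $S_0$ has the same form, with each rotation replaced by $\cos\vartheta_j$ times the identity. Diagonalize the rotations. We can then pass from $S$ to $S_0$ by changing one diagonal entry at a time, from $\beta=e^{\pm i\vartheta_j}$ to $\beta'=\cos\vartheta_j$. Each step has size $\delta=|\beta-\beta'|=\sqrt{T_j}$, and all intermediate matrices are contractions.

The determinant is affine in the entry being changed, so it has the form $d(\zeta)[1-\beta\,\omega(\zeta)]$. It has no zero for $|\zeta|<1$ and $|\beta|\le1$, and it equals $1$ at $\zeta=0$. Thus $\omega$ maps the unit disc into itself and $\omega(0)=0$. One step changes the logarithm by $f(\omega(\zeta))$, up to a sign, where
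\[
f(\zeta)=\ln(1-\beta\zeta)-\ln(1-\beta'\zeta).
\]
Littlewood's subordination theorem~\cite{Duren} states that $\|f\circ\omega\|_{H^p}\le\|f\|_{H^p}$ for such $\omega$, where $H^p$ is the Hardy space of the disc.

The $k$th Taylor coefficient of $f$ has modulus at most $\min(\delta,2/k)$. With $q=p/(p-1)$, the Hausdorff--Young inequality gives
\[
\|f\|_{H^p}^q\le\int_0^\infty\min(\delta,2/u)^q\,du=2p\,\delta^{q-1},
\]
so $\|f\|_{H^p}\le2p\,\delta^{1/p}$. There are two steps for each $j$, and therefore
\[
\av{|Y|^p}^{1/p}\le4p\sum_jT_j^{1/2p}.
\]
Averaging over disorder and using Minkowski's inequality gives~\eqref{eq:cross}.
\end{proof}

\subsubsection{Rings in series}

The conductance alone does not control the sum in~\eqref{eq:cross}, because there could be many weak channels. Putting rings in series removes them. The key step is a weak-type estimate of the kind known for operator-valued Herglotz functions~\cite{Naboko,AENSS}, which we prove in the form needed.

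\begin{lemma}
\label{lem:series}
If $g_*<\infty$, then for every $m\geq1$ the rings $A_o(R,K^mR)$ satisfy
\begin{equation}
\overline{T_j^{1/4}}\le C_m\,j^{-(m-1)/4}
\label{eq:series}
\end{equation}
uniformly in $o$, $R$ and $j$.
\end{lemma}

\begin{proof}
Let $h_m(k)$ be the supremum over $o$ and $R$ of $\overline{(\sum_{j>k}T_j)^{1/4}}$ for these rings. Since $g$ is at most the number of leads, $g_*<\infty$ implies $h_1(0)<\infty$.

Split $A_o(R,K^{m+1}R)$ at radius $K^mR$ into an inner ring and an outer ring, with transmission blocks $t_1$ and $t_2$. With $W$ and $\zeta$ as in Lemma~\ref{lem:dual},
\[
t=\zeta\,t_2Ht_1,\qquad H=(1-\zeta W)^{-1}.
\]
Write $t_1$ as a matrix of rank at most $k$ plus a remainder $u$, by removing its $k$ largest singular values. Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of $t_2Hu$. Then $T_{j+k}\le\sigma_j^2$. Put $b=\|t_2\|_{\rm HS}\|u\|_{\rm HS}$, a product of Hilbert--Schmidt norms. We may assume $b>0$.

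Form the block row $\Xi=(a\,t_2^\dagger,\ u/a)$, with $a>0$ chosen so that $\|\Xi\|_{\rm HS}^2=2b$. Let $Q=\Xi^\dagger H\Xi$. It contains $t_2Hu$ as a block. It also satisfies $Q+Q^\dagger\ge0$ for $|\zeta|\le1$, because $W$ is a contraction. So if $\mathcal N(\lambda)$ counts the $\sigma_j\ge\lambda$, then
\[
|\det(1+Q/\lambda)|^2\ge\det(1+Q^\dagger Q/\lambda^2)\ge2^{\mathcal N(\lambda)} .
\]
In particular the determinant has no zero in the closed disc. The mean value property gives
\[
\av{\ln|\det(1+Q/\lambda)|}=\ln\det(1+\Xi^\dagger\Xi/\lambda)\le2b/\lambda .
\]
Hence $\av{\mathcal N(\lambda)}\le6b/\lambda$, and $\sigma_j\ge\lambda$ on a fraction at most $6b/(j\lambda)$ of the circle. Integrating over $\lambda$ yields $\langle\sigma_j^{1/2}\rangle_\zeta\le5\sqrt{b/j}$.

Now group the indices $j>k$ into dyadic blocks:
\begin{align*}
\Big\langle\Big(\sum_{j>k}\sigma_j^2\Big)^{1/4}\Big\rangle_\zeta
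&\le\sum_{i\ge0}(2^ik)^{1/4}\big\langle\sigma_{2^ik}^{1/2}\big\rangle_\zeta\\
&\le32\sqrt b\,k^{-1/4}.
\end{align*}
The two factors in $b$ are independent, so for $k\geq1$,
\[
h_{m+1}(2k)\le32\,k^{-1/4}\,h_1(0)\,h_m(k).
\]
By induction, $h_m(2^{m-1}k)\le C'_m k^{-(m-1)/4}$. The bound~\eqref{eq:series} follows because $T_j$ is non-increasing and at most $1$.
\end{proof}

\subsubsection{Summing over scales}

Assume $g_*<\infty$. It suffices to treat integer $p\geq2$, and we take $m=4p+2$. Since $T_j^{1/2}\le T_j^{1/4}$, Lemmas~\ref{lem:cross} and~\ref{lem:series} give
\begin{equation}
\|Y\|_p\le C_p\quad\text{for every ring }A_o(R,K^mR).
\label{eq:Ybound}
\end{equation}

Call a \emph{cell} either a single link, or the set of links touching a box $|v-o|\le R$ whose enlargement $|v-o|\le K^mR$ contains neither $x$ nor $y$. An odd loop that meets a cell of the second kind must leave the enlarged box, since otherwise $w_x=w_y=0$.

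Selecting the odd loops amounts to taking half the difference of a function and its flux-inserted version. This does not increase $L^p$ norms. By~\eqref{eq:link} and~\eqref{eq:Ybound}, the odd loops in any $E$ that meet a given cell therefore contribute a term of bounded $L^p$ norm.

Given $J$ ordered cells, classify loops by the first cell they meet. The $j$th term does not depend on the phases of the earlier cells, and its average over the phases of the $j$th cell is zero. Read backwards, these terms are martingale differences. Burkholder's inequality~\cite{Burkholder}, in the form $\|\sum d_j\|_p^2\le C_p\sum\|d_j\|_p^2$, gives
\begin{equation}
\big\|F[\text{odd loops in $E$ meeting the cells}]\big\|_p\le C_p\sqrt J .
\label{eq:cells}
\end{equation}
By Fatou's lemma this also holds in the infinite plane.

\emph{Proof of (a).} The part of $\gamma$ at distance between $d$ and $2d$ from $\{x,y\}$ has length $O(d)$. It is covered by $O(1)$ cells: boxes of radius about $d/(8K^m)$, or single links when $d$ is bounded. So $\gamma$ is covered by $O(\ln r)$ cells. Every odd loop meets $\gamma$, and~\eqref{eq:cells} gives~\eqref{eq:upper}. \qed

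\emph{Proof of (d).} For the lower bound, apply Lemma~\ref{lem:dual} to disjoint pairs of rings around $x$, with radii between $2r+2$ and $L/4$. Their holes contain both $x$ and $y$, so their loops are counted in~\eqref{eq:Phi}.

For the upper bound, a loop counted in~\eqref{eq:Phi} has diameter at least $r$ and crosses a straight dual path from $x$ to the boundary. Cover the part of this path within distance $r$ of $x$ by $O(1)$ boxes whose enlargements have diameter less than $r$, or by single links if $r$ is bounded. Cover the rest by $O(1+\ln(L/r))$ boxes or links as above, with enlargements that avoid $x$. A loop that meets one of these boxes must leave its enlargement. Each box or link thus carries bounded weight, by~\eqref{eq:Ybound} and~\eqref{eq:link}. \qed

\subsection{Gaussian limit and higher powers of the logarithm}

\emph{Proof of (c).} Let $M=\lfloor\sqrt{\ln r}\rfloor$. By (a) and (b), $V\asymp M^2$. Around the lower left corners of $x$ and $y$, take the rings $D=A_o(K^{M(i-1)},K^{Mi})$ with $i\ge1$ and $K^{Mi}\le r/8$. There are $O(M)$ of them. Let $\Psi_D$ be the part of $\Psi$ coming from loops contained in $D$. These variables are independent and satisfy $\overline{\Psi_D}=\overline{\Psi_D^2}=0$.

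An odd loop contained in none of these rings falls into one of three cases. It may cross the boundary of a ring, and each such boundary is covered by $O(1)$ cells. It may lie in one of the two innermost holes, which contain $O(1)$ links. Or it lies outside all the rings and their holes. It then meets $\gamma$ at distance at least of order $rK^{-M}$ from both ends, and that part of $\gamma$ is covered by $O(M)$ cells. Thus~\eqref{eq:cells} gives
\[
\Big\|\Psi-\sum_D\Psi_D\Big\|_2^2=O(M)=o(V).
\]

The part of $\gamma$ inside one ring $D$ is covered by $O(M)$ cells, so $\overline{|\Psi_D|^4}=O(M^2)$. Consequently
\[
\sum_D\overline{|\Psi_D|^4}=O(M^3)=o(V^2).
\]
Lyapunov's central limit theorem now applies, and $\overline{\Psi_D^2}=0$ makes the limit rotationally symmetric. By (a), all moments of $\Psi/\sqrt V$ are bounded. They therefore converge to the Gaussian moments, which is~\eqref{eq:gauss}. \qed

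\section{Discussion}
\label{sec:disc}

Under the single condition $g_*<1$, the variance of the Green's function observable~\eqref{eq:Psi} grows as the first power of $\ln r$ at the self-dual point. There is no power-law prefactor and no regulator, and the amplitude has an explicit positive lower bound. Every higher power of the logarithm occurs in a higher moment. The identities~\eqref{eq:V} and~\eqref{eq:Phi}, the bounds~\eqref{eq:uncond} and~\eqref{eq:cross}, and the negative result~\eqref{eq:nogo} hold without any assumption.

The logarithm distinguishes the transition from the plateaux. Suppose that $\overline{g(A_o(R,2R))}$ decays exponentially in $R$, as expected in a localized phase. Lemma~\ref{lem:cross} then gives $\|Y\|_2\le CR\,\overline g^{\,1/4}$ for these rings. The sum over scales converges, and $V$ stays bounded.

The result can be read in the replica language of Refs.~\cite{Cardy99,Vasseur}, although the proof does not use it. The average of $\exp(-n_+\Psi_E-n_-\Psi_E^*)$ is a two-point function of flux operators with $n_+$ retarded and $n_-$ advanced replicas. It equals $1$ when either number is zero, and its mixed derivative at the origin is the variance. If it scales as $r^{-2\Delta(n_+,n_-)}$, the amplitude of the logarithm is $-2\,\partial_{n_+}\partial_{n_-}\Delta$. Whether such a derivative vanishes is what the symmetry argument leaves open. Lemma~\ref{lem:dual} answers this question for the flux operator.

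Three problems remain. We have not proved that $g_*<1$, so the logarithmic law is conditional on the absence of a metal at the self-dual point. We have not shown that $V/\ln r$ converges, or computed its limit. Finally, our estimates rely on $U(1)$ phase averaging, so they do not address the spin quantum Hall predictions of Ref.~\cite{Vasseur}. The amplitude should be accessible numerically, since $\operatorname{Re}\Psi_E$ is the difference of the logarithms of the moduli of two sparse determinants.

\end{document}
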